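\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}

\title{Optimal-update, optimal-bandwidth MDS codes with sub-packetization $r\cdot(\log r)^{O(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sub-packetization $\ell$ of linear MDS array codes with $k$ information nodes and $r$ parity nodes that have optimal update and repair every information node with optimal bandwidth. Tamo, Wang and Bruck (IEEE Transactions on Information Theory, Vol.~60, 2014) raised this problem and proved that $\ell\ge r^{k-1}$ when the encoding matrices are diagonal. For $r\ge3$, the best known optimal-update codes also have $\ell=r^{k-1}$. We construct such codes with $\ell\le r(11\ln r)^{k-1}$ in every characteristic. We also prove a lower bound that applies whenever the permutations underlying the encoding matrices generate a group of order prime to the characteristic, and hence to every optimal-update code in characteristic larger than $\ell$. Under this condition, the least sub-packetization satisfies $\ln\ell=\Theta(\ln r+k\ln\ln r)$ for $r\ge3$, and for $r=2$ and $\ell$ a power of two the largest possible $k$ is exactly $2\log_2\ell+1$.
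\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{distributed} storage system has to rebuild failed nodes, and it has to rewrite parity symbols whenever the stored data change. Maximum distance separable (MDS) array codes can make both operations as cheap as possible at the same time, provided that each node is divided into sufficiently many symbols. This paper asks how many symbols are needed.

Write $[m]=\{0,1,\dots,m-1\}$. A systematic linear $(n,k,\ell)$ \emph{array code} $\cC$ over $\Fq$ stores column vectors $C_0,\dots,C_{n-1}$ of length $\ell$, where $\ell$ is called the \emph{sub-packetization}. The first $k$ nodes hold the information, and the $r=n-k\ge2$ parity nodes hold
\begin{equation}\label{eq:code}
C_{k+t}=\sum_{i\in[k]}A_{t,i}C_i,\qquad t\in[r].
\end{equation}
The $\ell\times\ell$ matrices $A_{t,i}$ are the \emph{encoding matrices}. The code is \emph{MDS} if any $k$ nodes determine the information, or equivalently, if every square block submatrix of $(A_{t,i})$ is invertible.

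In an MDS code, changing one information symbol changes at least one symbol of each parity node. The code has \emph{optimal update} if exactly one symbol of each parity node changes. This holds if and only if every $A_{t,i}$ is \emph{monomial}, i.e., has exactly one non-zero entry in each row and each column. The cost of repair is limited by the following bound of Dimakis \emph{et al.}

\begin{lemma}[Cut-set bound \cite{Dimakis}]\label{lem:cutset}
Repairing one node of an $(n,k,\ell)$ MDS array code from the other $n-1$ nodes requires downloading at least $(n-1)\ell/r$ symbols.
\end{lemma}

Following \cite{TWB14}, we say that an MDS array code has \emph{optimal bandwidth} if for every information node $i\in[k]$ there are $(\ell/r)\times\ell$ matrices $S_{i,j}$, $j\in[n]\setminus\{i\}$, such that the vectors $S_{i,j}C_j$ determine $C_i$. These codes are also known as systematic-repair minimum storage regenerating (MSR) codes. We abbreviate ``MDS array code with optimal update and optimal bandwidth'' to \emph{OU-MSR code}. Note that $r$ divides $\ell$, and that nothing is required of the repair of parity nodes.

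\subsection{Previous works on optimal-update MSR codes}

The zigzag codes of Tamo, Wang and Bruck \cite{Zigzag} are OU-MSR codes with $\ell=r^{k-1}$; see also \cite{Cadambe}. In \cite{TWB14}, the same authors asked how large $k$ can be for a given $\ell$ when update and bandwidth are both optimal. They treated the case of diagonal encoding matrices, for which they proved $\ell\ge r^{k-1}$. The diagonal codes of Ye and Barg \cite{YB17} have $\ell=r^n$ and also repair the parity nodes optimally. Chowdhury and Vardy \cite{CV} reduced this sub-packetization by allowing the bandwidth to be only asymptotically optimal.

The bound for diagonal matrices does not extend to monomial ones. For two parities, Wang, Tamo and Bruck \cite{WTB} and Li, Tang and Parampalli \cite{LTP} obtained OU-MSR codes with $k=2\log_2\ell$. For $r\ge3$, we know of no OU-MSR code in the literature with $\ell<r^{k-1}$.

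Once the matrices are not diagonal and the repair is unrestricted, the available lower bounds make no use of optimal update. The bound of Alrabiah and Guruswami \cite{AG}, which improves on \cite{GTC}, is $\ell\ge\exp(\Omega(k/r))$. No bound of this kind can exceed $r^{\lceil k/(r+1)\rceil}$, because that value is achieved without optimal update \cite{WTB}. In particular, such bounds cannot decide whether OU-MSR codes of a fixed rate can have polynomial sub-packetization.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|l|}
\hline
Constructions & Sub-packetization $\ell$ & Restrictions\\\hline
Tamo \emph{et al.} 2013 \cite{Zigzag} & $r^{k-1}$ & \\\hline
Wang \emph{et al.} 2014 \cite{WTB}, Li \emph{et al.} 2015 \cite{LTP} & $2^{\lceil k/2\rceil}$ & $r=2$\\\hline
Ye and Barg 2017 \cite{YB17} (repairs all nodes) & $r^{n}$ & \\\hline
This paper, Theorem~\ref{thm:pair} & $r^{\lfloor k/2\rfloor}$ & $q\equiv1\pmod{2r}$\\\hline
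This paper, Theorem~\ref{thm:upper} & $\le r(11\ln r)^{k-1}$ & \\\hline\hline
Lower bounds & & \\\hline
Tamo \emph{et al.} 2014 \cite{TWB14} & $\ge r^{k-1}$ & diagonal matrices\\\hline
Alrabiah and Guruswami 2019 \cite{AG} & $\ge\exp(\Omega(k/r))$ & \\\hline
This paper, Theorem~\ref{thm:lower} & $\ge 2^{(k-1)/2}$ & non-modular\\\hline
This paper, Theorem~\ref{thm:lower} & $\ge \big(\ln r/(5\ln\ln r)\big)^{(k-1)/2}$ & non-modular, $r\ge4$\\\hline
\end{tabular}
\vspace*{.1in}
\caption{Sub-packetization of OU-MSR codes over sufficiently large fields. Every OU-MSR code in characteristic $p>\ell$ is non-modular (Definition~\ref{def:pattern}).}
\label{tab:compare}
\end{table}

\subsection{Our contributions}

We show that each information node needs to multiply the sub-packetization only by $O(\log r)$, instead of $r$. More precisely, for all $k$ and $r$ and in every characteristic, we construct OU-MSR codes with $\ell\le r(11\ln r)^{k-1}$.

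Our starting point is the pairing idea that Zhang, Li and Hu \cite{ZLH} introduced for cooperative repair, on top of the kernel matrices and blow-up maps of \cite{LWHY}. They let two nodes share one digit of the row index, and they relate the bases of the two nodes by a matrix such that neither it nor its inverse has a zero entry. In the basis used to repair either node, its partner is then diagonal, while the node itself is spread over all rows. We take the Fourier matrix as the pairing matrix, which makes both nodes monomial and leads to $\ell=r^{\lfloor k/2\rfloor}$. We then give each node $g-1$ partners. The condition that entries be non-zero becomes the condition that a cyclic code of dimension $g-1$ be MDS, and a group of $g\approx\ln r$ nodes pays the factor $r$ only once.

In the other direction, call a code \emph{non-modular} if the permutations underlying its encoding matrices generate a group whose order is prime to the characteristic. For non-modular OU-MSR codes we prove the two lower bounds in Table~\ref{tab:compare}. They have the following consequences for these codes.
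\begin{itemize}
\item The least sub-packetization satisfies $\ln\ell=\Theta(\ln r+k\ln\ln r)$, uniformly in $k\ge2$ and $r\ge3$.
\item The sub-packetization is exponential in $k$ at every rate.
\item For $r=2$ the bound $k\le2\log_2\ell+1$ holds, and it is attained whenever $\ell$ is a power of two.
\end{itemize}
For modular codes our bounds lose a factor equal to the index of a subgroup of order prime to the characteristic, and we do not determine the optimum in that case.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:con} builds the codes and proves that they are MDS, and Section~\ref{sec:rep} gives their repair schemes. Section~\ref{sec:low} contains the lower bounds, with two proofs deferred to the appendices.

\section{Preliminaries}\label{sec:pre}

Subspaces consist of row vectors, and matrices act on them from the right. We use the same symbol for a repair matrix and its row space. For a finite set $\cX$, the standard basis of $\Fq^{\cX}$ is $\{e_x:x\in\cX\}$, and for $E\subseteq\cX$ we identify $\Fq^E$ with the vectors supported on $E$. The characteristic of $\Fq$ is denoted by $p$.

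The following criterion is standard \cite{TWB14,WTB}. We include its short proof.

\begin{lemma}\label{lem:subspace}
In an MDS array code, the matrices $S_{i,j}$ repair node $i\in[k]$ if and only if, as subspaces,
\begin{align}
S_{i,k+t}A_{t,j}&=S_{i,j}\qquad\text{for all } t\in[r],\ j\in[k]\setminus\{i\},\label{eq:align}\\
\bigoplus_{t\in[r]}S_{i,k+t}A_{t,i}&=\Fq^\ell.\label{eq:span}
\end{align}
\end{lemma}
\begin{proof}
If the conditions hold, then \eqref{eq:align} allows us to subtract the contribution of each $C_j$, $j\ne i$, from the parity messages, and \eqref{eq:span} allows us to solve for $C_i$.

Conversely, suppose that the repair succeeds. Setting the other information nodes to zero shows that $C_i\mapsto(S_{i,k+t}A_{t,i}C_i)_{t\in[r]}$ is injective, hence bijective. This gives \eqref{eq:span}. Next take any $C_j$ with $S_{i,j}C_j=0$, set the information nodes other than $i,j$ to zero, and choose $C_i$ so that all parity messages vanish. Then all messages vanish, so $C_i=0$, and therefore $S_{i,k+t}A_{t,j}C_j=0$ for all $t$. Thus $S_{i,k+t}A_{t,j}\subseteq S_{i,j}$. The left side has dimension $\ell/r$ by \eqref{eq:span}, so equality holds.
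\end{proof}

\begin{definition}[Kernel]\label{def:kernel}
A \emph{kernel} with $g$ nodes and size $\tilde\ell$ consists of monomial $\tilde\ell\times\tilde\ell$ matrices $K_{t,b}$ and subspaces $U_b\subseteq\Fq^{\tilde\ell}$ of dimension $\tilde\ell/r$, for $t\in[r]$ and $b\in[g]$, such that
\begin{align}
U_cK_{t,b}&=U_c\qquad\text{for all } t\in[r] \text{ and } c\ne b,\label{eq:K1}\\
\sum_{t\in[r]}U_bK_{t,b}&=\Fq^{\tilde\ell}\qquad\text{for all } b\in[g].\label{eq:K2}
\end{align}
\end{definition}

Kernels are combined by the blow-up map of \cite{LWHY,ZLH}. We need it only for matrices with scalar entries, but we allow digits of different sizes.

\begin{definition}[Blow-up]\label{def:blow}
Let $\ell=\ell_0\ell_1\cdots\ell_{u-1}$. For $a\in[u]$ and a matrix $M$ with $\ell_a$ columns, put
$$\Phi_a(M)=\bI_{\ell_0\cdots\ell_{a-1}}\otimes M\otimes\bI_{\ell_{a+1}\cdots\ell_{u-1}}.$$
For a subspace $U\subseteq\Fq^{\ell_a}$, put $\Phi_a(U)=\Fq^{\ell_0\cdots\ell_{a-1}}\otimes U\otimes\Fq^{\ell_{a+1}\cdots\ell_{u-1}}$.
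\end{definition}

\begin{lemma}\label{lem:blow}
Let $U\subseteq\Fq^{\ell_a}$ be a subspace and let $M$ be a monomial $\ell_{a'}\times\ell_{a'}$ matrix. Then $\Phi_{a'}(M)$ is monomial, and
$$\Phi_a(U)\Phi_{a'}(M)=\begin{cases}\Phi_a(UM)&\text{if }a=a',\\ \Phi_a(U)&\text{if }a\ne a'.\end{cases}$$
\end{lemma}
\begin{proof}
A Kronecker product of monomial matrices is monomial. The matrix $\Phi_{a'}(M)$ applies $M$ to the tensor factor $a'$ and fixes the other factors. If $a\ne a'$, this factor of $\Phi_a(U)$ is the whole of $\Fq^{\ell_{a'}}$, which $M$ maps onto itself.
\end{proof}

\begin{definition}[Pattern group]\label{def:pattern}
The \emph{pattern} of a monomial matrix is the permutation matrix with the same support. The \emph{pattern group} $\Pi$ of an optimal-update code is the group generated by the patterns of its encoding matrices. Let $\iota$ be the least index in $\Pi$ of a subgroup whose order is prime to $p$. The code is \emph{non-modular} if $\iota=1$.
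\end{definition}

Since $|\Pi|$ divides $\ell!$, every optimal-update code with $p>\ell$ is non-modular. Diagonal codes are non-modular over every field. If the patterns are translations of $\ZZ_r^u$, as in zigzag codes, then $\iota=1$ when $p\nmid r$, and $\iota\le\ell$ in all cases.

\section{Code construction and MDS property}\label{sec:con}

We begin with kernels for one and two nodes. Index the coordinates of $\Fq^r$ by $\ZZ_r$, and define the shift matrix $\bX$ by $e_z\bX=e_{z+1}$. Over any field,
$$K_{t,0}=\bX^t,\qquad U_0=\langle e_0\rangle$$
is a kernel with one node and size $r$. We call it the \emph{single kernel}.

Suppose now that $\Fq$ contains an element $\omega$ of order $r$. Define $\bZ$ by $e_z\bZ=\omega^ze_z$, and add a second node with
$$K_{t,1}=\bZ^t,\qquad U_1=\langle(1,1,\dots,1)\rangle.$$
Clearly $U_0\bZ=U_0$ and $U_1\bX=U_1$. The vectors $(1,\dots,1)\bZ^t$ are the rows of the invertible Fourier matrix $(\omega^{tz})$. Hence we have a kernel with two nodes and size $r$, which we call the \emph{pair kernel}. The Fourier matrix and its inverse are cooperative pairing matrices in the sense of \cite{ZLH}. For $r=2$, two monomial nodes on one digit already appear in \cite{WTB,LTP}.

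Next we construct the \emph{group kernel}. Let $g\ge2$, and let $m$ be a prime such that
\begin{equation}\label{eq:param}
m\ge2(g-1),\qquad m^2\le r(g-1),\qquad q\equiv0\text{ or }1\pmod m.
\end{equation}
In particular $g\le m<r$. Put
$$\beta=(g-1)m^{g-2},\qquad\tilde\ell=r\beta\ge m^g.$$
If $m\mid q-1$, let $\alpha_z=\zeta^z$ for $z\in\ZZ_m$, where $\zeta\in\Fq$ has order $m$. If $m=p$, let $\alpha_z=z$. In both cases the Reed--Solomon code
$$\cM=\{(f(\alpha_z))_{z\in\ZZ_m}: f\in\Fq[x],\ \deg f<g-1\}$$
is invariant under cyclic shifts, and its projection onto any $g-1$ coordinates is bijective.

Let $\Omega=\ZZ_m^g$, and let $\cX\supseteq\Omega$ be a set of size $\tilde\ell$, which will index the coordinates of the kernel. For $b\in[g]$ and $z\in\ZZ_m$, define
$$\Omega_{b,z}=\{x\in\Omega:x_b=z\},\qquad v_b=(c-b)_{c\in[g]}\in\Omega.$$
A \emph{$b$-line} is a set $\{x+yv_b:y\in\ZZ_m\}$ with $x\in\Omega$. The $b$-th coordinate of $v_b$ is zero, and its other coordinates are non-zero because $g\le m$. Therefore:
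\begin{itemize}
\item[(L1)] each $\Omega_{b,z}$ is a disjoint union of $m^{g-2}$ $b$-lines;
\item[(L2)] for $c\ne b$, each $b$-line meets $\Omega_{c,0}$ in exactly one point.
\end{itemize}
Let
$$W_{b,z}=\big\{w\in\Fq^{\Omega_{b,z}}:\ (w(x+yv_b))_{y\in\ZZ_m}\in\cM\text{ for all }x\in\Omega_{b,z}\big\}\subseteq\Fq^{\cX},$$
and set $U_b=W_{b,0}$. Since $\cM$ is cyclic, all points $x$ of one $b$-line impose the same condition. Hence $\dim W_{b,z}=\beta$ by (L1).

Let $\bX_b$ be the permutation matrix that adds $1$ to the $b$-th coordinate of every point of $\Omega$ and fixes $\cX\setminus\Omega$. A translation maps the line $y\mapsto x+yv_c$ to another line of the same form, so
\begin{equation}\label{eq:shift}
W_{b,z}\bX_b=W_{b,z+1},\qquad U_c\bX_b=U_c\quad(c\ne b).
\end{equation}

The powers of $\bX_b$ move $U_b$ to only $m$ positions, whereas \eqref{eq:K2} requires $r$. We obtain the others by moving coordinates that no partner of $b$ uses. Fix $b\in[g]$ and put
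$$D=\bigcup_{c\ne b}\Omega_{c,0}.$$
The set $D$, like the objects $E_t,N_t,\pi_t,B_t$ below, depends on $b$. We read the second subscript of $\Omega_{b,t}$ and $W_{b,t}$ modulo $m$. By (L2), each $b$-line has at most $g-1$ points in $D$, and hence at least $m-(g-1)\ge g-1$ points outside $D$. For each $t\in[r]$ we can therefore choose a set $E_t\subseteq\Omega_{b,t}$ with exactly $g-1$ points on each $b$-line of $\Omega_{b,t}$, such that
\begin{equation}\label{eq:E}
E_t\supseteq D\cap\Omega_{b,t}\quad\text{for }t<m,\qquad\quad E_t\cap D=\emptyset\quad\text{for }t\ge m.
\end{equation}
Then $|E_t|=\beta$, and the MDS property of $\cM$ shows that
\begin{equation}\label{eq:info}
\text{the projection }W_{b,t}\to\Fq^{E_t}\text{ is bijective.}
\end{equation}
By \eqref{eq:E}, every point of $D$ lies in exactly one $E_t$. Thus
$$\sum_{t\in[r]}|E_t\setminus D|=r\beta-|D|=|\cX\setminus D|.$$
Partition $\cX\setminus D$ into possibly empty sets $N_t$, $t\in[r]$, with $|N_t|=|E_t\setminus D|$. Choose a permutation $\pi_t$ of $\cX$ that fixes $D$ pointwise and maps $E_t\setminus D$ onto $N_t$. For $\gamma\in\Fq$, define the matrix $B_t(\gamma)$ by
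$$e_xB_t(\gamma)=\begin{cases}e_{\pi_t(x)}&\text{if }x\in D\cup E_t,\\ \gamma\,e_{\pi_t(x)}&\text{otherwise.}\end{cases}$$
It is monomial whenever $\gamma\ne0$.

\begin{lemma}\label{lem:gamma}
If $q>\tilde\ell$, then there is a non-zero $\gamma_b\in\Fq$ such that $\sum_{t\in[r]}W_{b,t}B_t(\gamma_b)=\Fq^{\cX}$.
\end{lemma}
\begin{proof}
We first show that the equality holds at $\gamma=0$. For $t<m$, we have $\Omega_{b,t}\cap(D\cup E_t)=E_t$ by \eqref{eq:E}. So \eqref{eq:info} gives
$$W_{b,t}B_t(0)=\Fq^{\pi_t(E_t)}=\Fq^{(D\cap\Omega_{b,t})\cup N_t}.$$
The sum of these $m$ spaces contains $\Fq^D$ and $\Fq^{N_t}$ for all $t<m$. For $t\ge m$, \eqref{eq:E} and \eqref{eq:info} give
$$W_{b,t}B_t(0)+\Fq^D=\Fq^{N_t}+\Fq^D.$$
Since $D$ and the sets $N_t$ cover $\cX$, the sum over all $t\in[r]$ is $\Fq^{\cX}$.

Now fix a basis of each $W_{b,t}$, multiply it by $B_t(\gamma)$, and stack the resulting $r\beta=\tilde\ell$ rows. The determinant of this matrix is a polynomial in $\gamma$ that does not vanish at $0$. The columns indexed by the non-empty set $D$ are constant, and the other entries have degree at most one. So the polynomial has degree less than $\tilde\ell\le q-1$, and some non-zero element of $\Fq$ is not a root.
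\end{proof}

\begin{lemma}\label{lem:group}
Assume \eqref{eq:param} and $q>\tilde\ell$. The matrices $K_{t,b}=\bX_b^tB_t(\gamma_b)$ and the subspaces $U_b$ form a kernel with $g$ nodes and size $\tilde\ell=r(g-1)m^{g-2}$.
\end{lemma}
\begin{proof}
Each $K_{t,b}$ is monomial, and $\dim U_b=\tilde\ell/r$. For $c\ne b$, the space $U_c$ is invariant under $\bX_b$ by \eqref{eq:shift}. It also lies in $\Fq^D$, on which $B_t(\gamma_b)$ is the identity. This proves \eqref{eq:K1}. By \eqref{eq:shift} we have $U_bK_{t,b}=W_{b,t}B_t(\gamma_b)$, so Lemma~\ref{lem:gamma} gives \eqref{eq:K2}.
\end{proof}

We can now define the codes. Divide the $k$ information nodes into $u$ groups. For each $a\in[u]$, take a kernel $(K^{(a)}_{t,b},U^{(a)}_b)$ of size $\ell_a$ with one node for each member of group $a$, and put $\ell=\ell_0\cdots\ell_{u-1}$. If node $i$ is member $b$ of group $a$, set
\begin{equation}\label{eq:A}
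A_{t,i}=\lambda_{t,i}\,\Phi_a\big(K^{(a)}_{t,b}\big),\qquad t\in[r],
\end{equation}
where the $\lambda_{t,i}$ are non-zero scalars. By Lemma~\ref{lem:blow}, the code \eqref{eq:code} has optimal update. We choose the scalars by the polynomial argument used in \cite{Zigzag,WTB}.

\begin{lemma}\label{lem:mds}
Let $M_{t,i}$, $t\in[r]$, $i\in[k]$, be invertible $\ell\times\ell$ matrices over $\Fq$. If
\begin{equation}\label{eq:q}
q>\ell\binom{n-2}{r-1},
\end{equation}
then there are non-zero $\lambda_{t,i}\in\Fq$ such that the encoding matrices $\lambda_{t,i}M_{t,i}$ define an MDS array code.
\end{lemma}
\begin{proof}
Regard the $\lambda_{t,i}$ as variables, and consider the determinant of a square block submatrix. It has degree at most $\ell$ in each variable. It is a non-zero polynomial, as we see by setting the variables on its block diagonal to $1$ and the others to $0$. A given variable occurs in
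$$\sum_{s\ge1}\binom{r-1}{s-1}\binom{k-1}{s-1}=\binom{n-2}{r-1}$$
of these determinants. Their product therefore has degree less than $q$ in each variable, and it is non-zero at some point of $\Fq^{rk}$. The $1\times1$ block submatrices show that no coordinate of this point is zero.
\end{proof}

\begin{example}
The smallest group kernel has $g=m=2$ and $r=\tilde\ell=4$. Here $\cX=\{00,01,10,11\}$, the code $\cM$ is the repetition code, and
$$U_0=\langle e_{00}+e_{01}\rangle,\qquad U_1=\langle e_{00}+e_{10}\rangle.$$
For $b=0$ we have $D=\{00,10\}$. The sets $E_0,\dots,E_3$ are $\{00\},\{10\},\{01\},\{11\}$, and every $\pi_t$ may be taken to be the identity. The spaces $U_0K_{t,0}$ are spanned by
$$e_{00}+\gamma e_{01},\qquad e_{10}+\gamma e_{11},\qquad e_{00}+e_{01},\qquad e_{10}+e_{11},$$
so any $\gamma\notin\{0,1\}$ works. The next case is $g=3$ and $m=5$, which gives a kernel with three nodes and size $10r$ for every $r\ge13$.
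\end{example}

\section{Repair scheme for any information node}\label{sec:rep}

\begin{lemma}\label{lem:repair}
With the scalars given by Lemma~\ref{lem:mds}, the code defined by \eqref{eq:A} is an OU-MSR code.
\end{lemma}
\begin{proof}
It remains to describe the repair. Let node $i$ be member $b$ of group $a$. Every helper uses the same subspace $S_i=\Phi_a(U_b^{(a)})$, which has dimension $\ell/r$. If $j$ is in another group, then $S_iA_{t,j}=S_i$ by Lemma~\ref{lem:blow}. If $j\ne i$ is in the same group, then the same equality follows from Lemma~\ref{lem:blow} and \eqref{eq:K1}. Finally, \eqref{eq:K2} gives
$$\sum_{t\in[r]}S_iA_{t,i}=\Phi_a\Big(\sum_{t\in[r]}U_b^{(a)}K_{t,b}^{(a)}\Big)=\Fq^\ell,$$
and the sum is direct by counting dimensions. Now apply Lemma~\ref{lem:subspace}.
\end{proof}

When all groups use the pair kernel, one more information node can be added without increasing $\ell$. As for the first node of a zigzag code \cite{Zigzag}, different parity nodes use different subspaces to repair it.

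\begin{theorem}\label{thm:pair}
Let $k,r\ge2$ and $\ell=r^{\lfloor k/2\rfloor}$. If $q\equiv1\pmod{2r}$ and \eqref{eq:q} holds, then there is a non-modular $(k+r,k,\ell)$ OU-MSR code over $\Fq$.
\end{theorem}
\begin{proof}
Take $u=\lfloor k/2\rfloor$ pair kernels. For $j\in[2u]$ we then have $A_{t,j}=\lambda_{t,j}M_j^t$, where $M_j$ is of the form $\Phi_a(\bX)$ or $\Phi_a(\bZ)$. If $k$ is odd, put $A_{t,2u}=\lambda_{t,2u}\bI_\ell$. Choose all scalars by Lemma~\ref{lem:mds}. The pattern group has order $r^u$, which is prime to $p$. Scalar matrices preserve every subspace, so the nodes in $[2u]$ are repaired as in Lemma~\ref{lem:repair}.

It remains to repair node $2u$ when $k$ is odd. Put $\bY=\bX\bZ^{-1}$. From $\bX\bZ=\omega\bZ\bX$ we obtain
$$\bY\bX=\omega\bX\bY,\qquad\bY\bZ=\omega\bZ\bY,\qquad\bY^r=\omega^{-r(r-1)/2}\bI_r=\pm\bI_r.$$
Hence $R=\bY^{\otimes u}$ satisfies $RM_j=\omega M_jR$ for all $j\in[2u]$, and $R^r=\pm\bI_\ell$. As $2r\mid q-1$, there is $\mu\in\Fq$ with $R^r=\mu^r\bI_\ell$. The polynomial $x^r-\mu^r$ has $r$ distinct roots in $\Fq$, so
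$$\Fq^\ell=\bigoplus_{t\in[r]}V_t,\qquad V_t=\{w:wR=\mu\omega^tw\}.$$
The commutation relation gives $V_tM_j=V_{t-1}$, with indices modulo $r$. Thus every $V_t$ has dimension $\ell/r$, and $V_tA_{t,j}=V_0$ for $j\in[2u]$. Let parity node $k+t$ use $V_t$, and let the information nodes use $V_0$. Then \eqref{eq:align} and \eqref{eq:span} hold for $i=2u$.
\end{proof}

\begin{example}
Over $\mathbb F_5$, let the information nodes be $(a_0,a_1)$, $(b_0,b_1)$ and $(c_0,c_1)$, and let the parity nodes be
$$(a_0+b_0+c_0,\ a_1+b_1+c_1),\qquad(a_1+b_0+2c_0,\ a_0-b_1+2c_1).$$
This is a $(5,3,2)$ OU-MSR code. All helpers use the vector $(1,0)$ to repair the first node, and $(1,1)$ to repair the second. To repair the third node, the last parity node uses $(1,3)$ and the other helpers use $(1,2)$.
\end{example}

For large $r$, the group kernel gives a much smaller sub-packetization.

\begin{theorem}\label{thm:upper}
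For all $k\ge1$ and $r\ge2$ there is an integer
$$\ell\le r(11\ln r)^{k-1}$$
such that, for every prime $p$, a $(k+r,k,\ell)$ OU-MSR code exists over some finite field of characteristic $p$.
\end{theorem}
\begin{proof}
If $r\le3$, use $k$ single kernels, so that $\ell=r^k\le r\cdot3^{k-1}$. If $4\le r<64$, use group kernels with $g=m=2$, together with one single kernel when $k$ is odd. Then $\ell=r^{\lceil k/2\rceil}\le r\cdot8^{k-1}$. The claimed bound holds in both cases.

Let $r\ge64$ and $g_0=\lceil\ln r\rceil$. Then $16(g_0-1)\le r$, because $g_0=5$ for $r\le148$ and $16\ln r<r$ for $r>148$. Divide the nodes into $u=\lceil k/g_0\rceil$ non-empty groups of size at most $g_0$. For a group of size $1$, use the single kernel. For a group of size $g\ge2$, Bertrand's postulate gives a prime $m$ with $2(g-1)\le m<4(g-1)$. Then $m^2<16(g-1)^2\le r(g-1)$, and we use the group kernel. In either case the kernel has size at most $r(4\ln r)^{g-1}$, since $g-1<\ln r$. As $u-1\le(k-1)/\ln r$, we obtain
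$$\ell\le r^u(4\ln r)^{k-u}\le r\,e^{k-1}(4\ln r)^{k-1}\le r(11\ln r)^{k-1}.$$

The group sizes and the primes $m$ do not depend on $p$. Every prime $p$ has arbitrarily large powers $q$ that are congruent to $0$ or $1$ modulo each of these primes. Choose one that satisfies \eqref{eq:q}. Then $q$ exceeds the size of every kernel, and Lemmas~\ref{lem:group}, \ref{lem:mds} and \ref{lem:repair} apply.
\end{proof}

\section{Lower bounds on the sub-packetization}\label{sec:low}

Throughout this section, $\cC$ is an arbitrary $(k+r,k,\ell)$ OU-MSR code with $k\ge2$. Put $\kappa=k-1$ and $V=\Fq^\ell$. Let $G$ be the finite group generated by the encoding matrices, so that $V$ is a right $\Fq G$-module.

As in \cite{AG}, we follow the dimension of a space of linear maps while the nodes are processed one at a time. The maps in \cite{AG} preserve repair subspaces. Ours instead commute with a subgroup of $G$, and this is where optimal update enters. We start with a normalization that goes back to \cite{TWB14}.

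\begin{lemma}\label{lem:normal}
There are subspaces $S_i\subseteq V$ and matrices $T_{t,i}\in G$, for $i\in[\kappa]$ and $t\in[r]$, such that
\begin{equation}\label{eq:family}
S_iT_{t,j}=S_i\quad(j\ne i),\qquad\quad\bigoplus_{t\in[r]}S_iT_{t,i}=V.
\end{equation}
Moreover, if a subspace $Y\subseteq V$ is invariant under $T_{t,i}$ for all $t\in[r]$, then
\begin{equation}\label{eq:thin}
\dim(Y\cap S_i)\le\frac{\dim Y}{r}.
\end{equation}
\end{lemma}
\begin{proof}
Put $S_i=S_{i,k}$ and $T_{t,j}=A_{0,\kappa}A_{t,\kappa}^{-1}A_{t,j}A_{0,j}^{-1}$. Applying \eqref{eq:align} to the helper $\kappa$ gives $S_iA_{0,\kappa}A_{t,\kappa}^{-1}=S_{i,k+t}$. Hence
$$S_iT_{t,j}=S_{i,k+t}A_{t,j}A_{0,j}^{-1}.$$
For $j\ne i$ this equals $S_i$ by \eqref{eq:align}. For $j=i$ these $r$ spaces form a direct decomposition of $V$ by \eqref{eq:span}. Finally, the $r$ spaces $(Y\cap S_i)T_{t,i}$ are independent and lie in $Y$, which gives \eqref{eq:thin}.
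\end{proof}

The next lemma is our only use of optimal update. It follows from standard facts on projective modules (see, e.g., \cite{Webb}), and we prove it in Appendix~\ref{app:test}. For a non-modular code, one may take $P=V$, and the lemma is a consequence of Maschke's theorem.

\begin{lemma}\label{lem:test}
There is an $\Fq G$-module $P$ of dimension $\iota\ell$ with $\Hom_G(P,V)\ne0$ that has the following properties. For every subgroup $\Gamma\le G$ and every finite-dimensional $\Fq\Gamma$-module $W$,
\begin{itemize}
\item[(i)] $\dim\Hom_\Gamma(P,W)=\dim\Hom_\Gamma(P,W')+\dim\Hom_\Gamma(P,W/W')$ for each submodule $W'\subseteq W$;
\item[(ii)] $\dim\Hom_\Gamma(P,W)=\dim\Hom_\Gamma(W,P)$.
\end{itemize}
\end{lemma}

For $J\subseteq[\kappa]$, let $\Gamma_J$ be the group generated by the $T_{t,j}$ with $t\in[r]$ and $j\in[\kappa]\setminus J$. Define
$$\psi_J(W)=\dim\Hom_{\Gamma_J}(P,W),\qquad\nu(J)=\psi_J(V).$$
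Since $\Gamma_\emptyset\le G$ and $\Gamma_{[\kappa]}$ is trivial,
\begin{equation}\label{eq:ends}
\nu(\emptyset)\ge1,\qquad\nu([\kappa])=\iota\ell^2.
\end{equation}
By \eqref{eq:family}, $S_i$ is a $\Gamma_J$-submodule of $V$ for every $i\in J$.

\begin{lemma}\label{lem:grow}
For $i\in J\subseteq[\kappa]$, we have $\psi_J(S_i)\ge\nu(J\setminus\{i\})$ and $\psi_J(V/S_i)\ge\nu(J\setminus\{i\})$.
\end{lemma}
\begin{proof}
The group $\Gamma'=\Gamma_{J\setminus\{i\}}$ contains $\Gamma_J$ and all the $T_{t,i}$. Restriction to $S_i$ and reduction modulo $S_i$ give linear maps
$$\Hom_{\Gamma'}(V,P)\to\Hom_{\Gamma_J}(S_i,P),\qquad\Hom_{\Gamma'}(P,V)\to\Hom_{\Gamma_J}(P,V/S_i).$$
A $\Gamma'$-homomorphism that vanishes on $S_i$ vanishes on every $S_iT_{t,i}$, and hence on $V$. So the first map is injective. If the image $Y$ of a $\Gamma'$-homomorphism $P\to V$ lies in $S_i$, then \eqref{eq:thin} gives $\dim Y\le\dim Y/r$, and hence $Y=0$. So the second map is injective too. Both inequalities now follow, using Lemma~\ref{lem:test}(ii) for the first.
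\end{proof}

Lemma~\ref{lem:grow} shows that $\nu$ at least doubles when a node is added to $J$. It grows faster when $r$ is large, because the subspaces $S_i$ then have little overlap. The following lemma, proved in Appendix~\ref{app:overlap}, makes this precise.

\begin{lemma}\label{lem:overlap}
Let $L=\log_r(2^\kappa\ell)$. For every $J\subseteq[\kappa]$,
$$\sum_{i\in J}\psi_J(S_i)\le L\,\nu(J).$$
\end{lemma}

\begin{theorem}\label{thm:lower}
Every $(k+r,k,\ell)$ OU-MSR code with $k\ge2$ satisfies $\iota\ell^2\ge2^{k-1}$. If $r\ge4$, it also satisfies
$$\iota\ell^2\ge\left(\frac{\ln r}{5\ln\ln r}\right)^{k-1}.$$
\end{theorem}
\begin{proof}
For $i\in J$, Lemmas~\ref{lem:test}(i) and \ref{lem:grow} give
$$\nu(J)=\psi_J(S_i)+\psi_J(V/S_i)\ge2\nu(J\setminus\{i\}).$$
Together with \eqref{eq:ends}, this proves the first bound.

Lemmas~\ref{lem:grow} and \ref{lem:overlap} give $L\,\nu(J)\ge\sum_{i\in J}\nu(J\setminus\{i\})$. By induction on $|J|$, we get $\nu(J)\ge|J|!/L^{|J|}$. Write $\iota\ell^2=y^\kappa$, so that $y\ge2$. Taking $J=[\kappa]$ and using $\kappa!\ge(\kappa/e)^\kappa$, we obtain $y\ge\kappa/(eL)$. On the other hand, $2^\kappa\ell\le y^{3\kappa/2}$, so $L\le3\kappa\ln y/(2\ln r)$. Therefore
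$$y\ln y\ge\frac{2}{3e}\ln r\ge\frac15\ln r.$$
If $y<\ln r$, this gives $y\ge\ln r/(5\ln\ln r)$. If $y\ge\ln r$, the same inequality holds because $5\ln\ln r\ge1$ for $r\ge4$.
\end{proof}

\begin{remark}
Suppose that an optimal-update MDS code repairs each information node linearly from any $d>k$ helpers, each sending $\ell/(d-k+1)$ symbols. Keeping only $d-k+1$ parity nodes gives an OU-MSR code and does not increase $\iota$. So Theorem~\ref{thm:lower} holds for every repair degree $d>k$, with $d-k+1$ in place of $r$.
\end{remark}

\begin{corollary}\label{cor:main}
Let $\ell^*(k,r)$ be the least sub-packetization of a non-modular OU-MSR code with $k\ge2$ information nodes and $r$ parity nodes. Then $\ell^*(k,2)=2^{(k-1)/2}$ for odd $k$, and
$$\ln\ell^*(k,r)=\Theta(\ln r+k\ln\ln r)\qquad\text{for }r\ge3,$$
with absolute implied constants. Both statements remain true if the minimum is instead taken over all OU-MSR codes whose characteristic exceeds their sub-packetization.
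\end{corollary}
\begin{proof}
The lower bounds follow from Theorem~\ref{thm:lower} with $\iota=1$ and from $\ell\ge r$. Here we use the first bound of the theorem when $r$ is below a suitable absolute constant, and the second bound otherwise. The upper bounds follow from Theorem~\ref{thm:pair} with a large prime $q\equiv1\pmod4$, and from Theorem~\ref{thm:upper} with $p>\ell$.
\end{proof}

\section{Conclusion}

We extended the pairing of two nodes to groups of about $\ln r$ nodes, and obtained OU-MSR codes with $\ell\le r(11\ln r)^{k-1}$ in every characteristic. For non-modular codes, this is optimal up to a constant factor in the exponent, and for two parities the bound $k\le2\log_2\ell+1$ is exact. By Theorem~\ref{thm:lower}, the same order of $\ln\ell$ is necessary in any characteristic as long as $\iota\le\ell^{O(1)}$.

Three questions remain open. First, we do not know whether the factor $\iota$ can be removed, so codes in small characteristic with very large pattern groups might do better. Second, for large $k$ and $r$ our bounds on $\ln\ell^*/(k\ln\ln r)$ are $\frac12-o(1)$ and $1+o(1)$, and the true constant is unknown. Third, our codes use large fields and repair only the information nodes optimally. It would be interesting to remove either limitation while keeping optimal update.

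\appendices

\section{Proof of Lemma~\ref{lem:test}}\label{app:test}

Taking patterns is a homomorphism from $G$ onto $\Pi$. Its kernel consists of diagonal matrices, so the order of the kernel divides $(q-1)^\ell$. Let $G_0\le G$ be the preimage of a subgroup of $\Pi$ of index $\iota$ and of order prime to $p$. Then $[G:G_0]=\iota$ and $p\nmid|G_0|$. Define the induced module
$$P=V\otimes_{\Fq G_0}\Fq G.$$
It has dimension $\iota\ell$, and $v\otimes h\mapsto vh$ is a non-zero $G$-homomorphism $P\to V$.

By Maschke's theorem, $V$ is a direct summand of a free $\Fq G_0$-module. So $P$ is a direct summand of a free $\Fq G$-module. For any subgroup $\Gamma\le G$, the module $\Fq G$ is free over $\Fq\Gamma$, and thus $P$ is a projective $\Fq\Gamma$-module. Hence $\Hom_\Gamma(P,\cdot)$ is exact, which proves (i).

For (ii), let $Q=P^*\otimes_{\Fq}W$ with the diagonal action of $\Gamma$. The dual of a finite-dimensional free $\Fq\Gamma$-module is free, and so is the tensor product of a free module with any module. Hence $Q$ is projective. Let $Q^\Gamma$ be the space of fixed vectors of $Q$, and let $Q_\Gamma$ be the largest quotient of $Q$ on which $\Gamma$ acts trivially. Then
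$$\Hom_\Gamma(P,W)\cong Q^\Gamma,\qquad\Hom_\Gamma(W,P)\cong(Q^*)^\Gamma\cong(Q_\Gamma)^*.$$
Multiplication by $\sum_{h\in\Gamma}h$ induces a map $Q_\Gamma\to Q^\Gamma$. For the module $\Fq\Gamma$, both spaces are one-dimensional and this map is non-zero. The map respects direct sums, so it is bijective for all free modules and their direct summands. Therefore $\dim Q_\Gamma=\dim Q^\Gamma$, which proves (ii).

\section{Proof of Lemma~\ref{lem:overlap}}\label{app:overlap}

We replace the subspaces $S_i$, $i\in J$, by a descending chain of subspaces with the same total value of $\psi_J$, and then show that the chain is short. The dimension estimate below extends the bound $\dim\bigcap_{i\in J}S_i\le\ell/r^{|J|}$ of \cite{TWB14}.

Write $J=\{j_1,\dots,j_s\}$. Define subspaces $F_a^z$ for $0\le a\le s$ and $z\ge0$ as follows. Put $F_a^0=V$ for all $a$, put $F_0^z=0$ for $z\ge1$, and for $a,z\ge1$ put
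\begin{equation}\label{eq:F}
F_a^z=F_{a-1}^z+\big(F_{a-1}^{z-1}\cap S_{j_a}\big).
\end{equation}
Induction on $a$ shows that $F_a^z\subseteq F_a^{z-1}$. Each $F_a^z$ is formed from $0,V,S_{j_1},\dots,S_{j_a}$ by sums and intersections. By \eqref{eq:family}, it is therefore invariant under $T_{t,j}$ whenever $j\notin\{j_1,\dots,j_a\}$. In particular, it is a $\Gamma_J$-submodule.

\textbf{Step 1: the chain is short.} The space $F_{a-1}^{z-1}$ is invariant under all $T_{t,j_a}$. So \eqref{eq:thin} and \eqref{eq:F} give
$$\dim F_a^z\le\dim F_{a-1}^z+\frac1r\dim F_{a-1}^{z-1}.$$
By induction on $a$ and Pascal's rule,
$$\dim F_a^z\le\binom az\frac{\ell}{r^z}\le\frac{2^\kappa\ell}{r^z}.$$
Hence $F_a^z=0$ whenever $z>L$.

\textbf{Step 2: the total value is preserved.} For $\Gamma_J$-submodules $Y,Y'\subseteq V$, Lemma~\ref{lem:test}(i) and the isomorphism $(Y+Y')/Y\cong Y'/(Y\cap Y')$ give
$$\psi_J(Y+Y')=\psi_J(Y)+\psi_J(Y')-\psi_J(Y\cap Y').$$
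The two summands in \eqref{eq:F} intersect in $F_{a-1}^z\cap S_{j_a}$. Thus
$$\psi_J(F_a^z)=\psi_J(F_{a-1}^z)+\psi_J\big(F_{a-1}^{z-1}\cap S_{j_a}\big)-\psi_J\big(F_{a-1}^{z}\cap S_{j_a}\big).$$
When we sum over $z\ge1$, the last two terms telescope to $\psi_J(S_{j_a})$. Applying this for $a=1,\dots,s$ yields
$$\sum_{i\in J}\psi_J(S_i)=\sum_{z\ge1}\psi_J(F_s^z).$$
By Step~1, at most $L$ terms on the right are non-zero. Each of them is at most $\psi_J(V)=\nu(J)$, and the lemma follows.

\end{document}
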